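\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\newcommand{\sm}{\setminus}
\newcommand{\sym}{{\rm Sym}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\PG}{{\rm PG}}

\title{Rank and Maximality of Symmetric Powers of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mason conjectured that two definitions of a $k$-th symmetric power of a matroid agree. Jackson and Tanigawa recently proved this for $k=2$ and gave counterexamples for $k\geq 3$. We determine all matroids for which the conjecture is true when $k=3$, and find that they include every connected matroid. We also decide the conjecture for every $k$ when the matroid is uniform, binary or a projective geometry over a finite field. In addition, we answer Mason's second question on symmetric powers by showing that, for each $k\geq 2$, a representable matroid can have arbitrarily many maximal $k$-th symmetric powers.
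\end{abstract}

\section{Introduction}

Matroid analogues of the tensor and symmetric products of vector spaces go back to Lov\'asz~\cite{L}, Mason~\cite{M} and Las Vergnas~\cite{LV}. They have returned to prominence through applications to tropical ideals~\cite{And,DR} and to representability~\cite{BGILPS}. Unlike their linear counterparts, they are specified by axioms, and a given matroid may have many symmetric powers or none. For example, Nakajima~\cite{Nak} has shown that the V\'amos matroid has no second symmetric power.

Mason left two problems about symmetric powers: whether his axioms determine their rank, and whether there is always a freest one. Jackson and Tanigawa~\cite{JT} showed that the answer to the first is positive for second powers and negative in general. They closed their paper by raising the first problem for third powers of connected matroids, and by restating the second. We will settle both of these questions.

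\subsection{Symmetric Powers of Matroids and Mason's Questions}

We use the terminology of~\cite{JT}. Given a finite set $V$, we write $\sym_k(V)$ for the set of unordered words of length $k$ with letters in $V$, repeated letters being allowed. Concatenation of words, and of sets of words, is denoted by a dot. Put
\[
s(r,k)=\binom{r+k-1}{k}\qquad (r\geq 1,\ k\geq 0).
\]

Let $M$ be a loopless matroid of rank $r\geq 1$ on $V$, let $k\geq 2$, and consider the following conditions on a matroid $N$ on $\sym_k(V)$.
\begin{description}
\item[Multilinearity:] For each $\tau\in\sym_{k-1}(V)$, the map $v\mapsto\tau\cdot v$ is an isomorphism from $M$ to $N|_{\tau\cdot V}$.
\item[Symmetric Q-power:] Multilinearity holds and, whenever $1\leq i\leq k-1$ and $\alpha_1,\alpha_2\in\sym_i(V)$, the map $\alpha_1\cdot\beta\mapsto\alpha_2\cdot\beta$ is an isomorphism from $N|_{\alpha_1\cdot\sym_{k-i}(V)}$ to $N|_{\alpha_2\cdot\sym_{k-i}(V)}$.
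\item[SP-rank Property:] $\rank N=s(r,k)$.
\item[Flat Property:] $F\cdot\sym_{k-1}(V)$ is closed in $N$ whenever $F$ is closed in $M$.
\end{description}
As in Anderson~\cite{And}, $N$ is a {\em $k$-th symmetric quasi-power} of $M$ if it satisfies Symmetric Q-power, and a {\em $k$-th symmetric power} of $M$ if it also has the SP-rank Property. Nothing is lost by excluding loops, since the general definition simply makes every word which contains a loop of $M$ into a loop of $N$.

Mason's first problem was stated as a conjecture in \cite[Conjecture 2.22]{And}.

\begin{conj}[Mason's Rank Conjecture]\label{conj:rank}
A $k$-th symmetric quasi-power of $M$ has the SP-rank Property if and only if it has the Flat Property.
\end{conj}

Anderson~\cite[Proposition 2.21]{And} proved that symmetric powers have the Flat Property. So the conjecture {\em holds for $(M,k)$} precisely when every $k$-th symmetric quasi-power of $M$ with the Flat Property has rank $s(r,k)$. It holds vacuously if $M$ has no such quasi-power.

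Jackson and Tanigawa~\cite{JT} proved that the conjecture holds for $(M,2)$ for all $M$, and for $(M,3)$ when $M$ is uniform and not free. They showed that it fails for $(U_n^n,k)$ when $n,k\geq 3$, and for $(U_n^{n-1},4)$ when $n\geq 4$, where $U_n^r$ is the uniform matroid of rank $r$ on $n$ elements. The possibility that it holds for $(M,3)$ whenever $M$ is connected is raised in \cite[Section 7.1]{JT}.

We will show that, apart from the vacuous case, the conjecture holds for $(M,3)$ if and only if $M$ is connected or is the direct sum of a connected matroid and a matroid of rank one. This comes from two criteria which apply to every $k$. They also show that, for $r\geq 3$, the conjecture holds for $(U_n^r,k)$ if and only if $k\leq n-r+2$, and for $(\PG(r-1,q),k)$ if and only if $k\leq q+1$. Whereas the proofs in~\cite{JT} apply rigidity theory to the dual of $N$, ours work with $N$ itself and use induction on the lattice of flats of $M$.

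Mason's second problem is formulated in \cite[Section 7.2]{JT}.

\begin{question}[Mason's Maximality Question]\label{q:max}
Let $k\geq 2$. If the set of $k$-th symmetric powers of $M$ is nonempty, must it have only one maximal element in the weak order?
\end{question}

Las Vergnas~\cite{LV} showed that uniqueness fails for quasi-products, where the rank is not prescribed. For tensor products, B\'erczi et al.~\cite{BGILPS} constructed a freest product of a rank three matroid and a uniform matroid. Tyomkyn~\cite{Tyo} showed that the generic tensor product of two uniform matroids need not be maximal, noting that this leaves open the existence of a freest one. We will show that the answer to Question~\ref{q:max} is negative for every $k\geq 2$, and that the same is true for tensor products.

Our results are stated in Section~\ref{sec:props}. The counterexamples to Conjecture~\ref{conj:rank} are in Section~\ref{sec:counter}, and those for Question~\ref{q:max} are in Section~\ref{sec:max}. Section~\ref{sec:lemmas} contains the lemmas behind the positive results, whose proofs are completed in Section~\ref{sec:proofs}.

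\subsection{Notation}

Unless we say otherwise, $M$ is a loopless matroid of rank $r\geq 1$ on $V$, $k\geq 2$ is an integer, and $N$ is a matroid on $\sym_k(V)$ with rank function $r_N$ and closure operator $\cl_N$. The set $\sym_0(V)$ consists of the empty word. The {\em support} of a word is its set of letters. Note that $|\sym_k(B)|=s(r,k)$ when $|B|=r$, and that
\begin{equation}\label{eq:pascal}
s(r,k)=1+\sum_{j=1}^k s(r-1,j)\qquad (r\geq 2).
\end{equation}

A {\em point} of $M$ is a flat of rank one. The points partition $V$. For two matroids on the same set, we write $N_1\preceq_{\rm w}N_2$ if every independent set of $N_1$ is independent in $N_2$. This is the {\em weak order}. Other matroid terminology follows~\cite{Oxley}. We will use the fact that two distinct elements lie in the same component of a matroid if and only if some cocircuit contains both.

\section{Further Properties and Main Results}\label{sec:props}

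\subsection{Multilinearity, branching and blocking sets}

Some of our positive results need only the following consequence of Multilinearity. It is the property of the same name in~\cite{JT}, expressed in terms of spanning sets.
\begin{description}
\item[Weak Order Multilinearity:] For each $\tau\in\sym_{k-1}(V)$ and each base $B$ of $M$, we have $\tau\cdot V\subseteq\cl_N(\tau\cdot B)$.
\end{description}

We also need two notions which concern $M$ alone. The first is recursive. We say that $M$ is {\em $k$-branching} if either $r=1$, or $r\geq 2$ and $M$ has at least $k$ points $P$ such that $M/P$ is $k$-branching. This depends only on the lattice of flats of $M$, and the condition becomes stronger as $k$ increases. Every $M$ is $2$-branching, because a matroid of rank at least two has at least two points.

A set $A\subseteq V$ is {\em blocking} if it meets every hyperplane of $M$ or, equivalently, if no cocircuit of $M$ contains $A$.

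\subsection{Statements of main results}

We begin with the case $k=3$.

\begin{theorem}\label{thm:3}
(a) If $M$ is connected, then every matroid on $\sym_3(V)$ which satisfies the Flat Property and Weak Order Multilinearity has the SP-rank Property.\\[1mm]
(b) Suppose $M$ has a third symmetric quasi-power with the Flat Property. Then Mason's Rank Conjecture holds for $(M,3)$ if and only if $M$ is connected or is the direct sum of a connected matroid and a matroid of rank one.\\[1mm]
(c) If $M$ is disconnected, $r\geq 3$, and $M$ has a third symmetric power, then some matroid on $\sym_3(V)$ satisfies the Flat Property and Multilinearity but not the SP-rank Property.
\end{theorem}

Parts (a) and (b) will be deduced from the following criteria. The case $k=2$ of the first criterion recovers the theorem of Jackson and Tanigawa that the conjecture holds for second powers.

\begin{theorem}\label{thm:k}
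(a) If $M$ is $k$-branching, then every matroid on $\sym_k(V)$ which satisfies the Flat Property and Weak Order Multilinearity has the SP-rank Property.\\[1mm]
(b) If $r\geq 2$ and $M/P$ is $k$-branching for at least one point $P$, then Mason's Rank Conjecture holds for $(M,k)$.\\[1mm]
(c) Suppose $M$ has a $k$-th symmetric quasi-power with the Flat Property. If each point of $M$ is disjoint from some blocking set of size at most $k-1$, then Mason's Rank Conjecture fails for $(M,k)$.
\end{theorem}

For several families, the criteria give the exact range of $k$ in which the conjecture is true.

\begin{theorem}\label{thm:thresholds}
(a) If $r\leq 2$, then Mason's Rank Conjecture holds for $(M,k)$ for all $k$.\\[1mm]
(b) Suppose $r\geq 3$ and $M$ has $n$ points. If $k\geq n-r+3$ and $M$ has a $k$-th symmetric quasi-power with the Flat Property, then the conjecture fails for $(M,k)$. It holds for $(U_n^r,k)$ if and only if $k\leq n-r+2$.\\[1mm]
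(c) Suppose $r\geq 3$. If $k\geq q+2$ and $M$ is representable over $\GF(q)$, then the conjecture fails for $(M,k)$. It holds for $(\PG(r-1,q),k)$ if and only if $k\leq q+1$.
\end{theorem}

In particular, the conjecture fails for every binary matroid of rank at least three when $k\geq 4$. Together with the results for $k\leq 3$ and for $r\leq 2$, this decides it for all binary matroids and all $k$.

The counterexamples of~\cite{JT} for $U_n^n$ and $U_n^{n-1}$ have rank $s(r,k)-1$. The true rank can be far smaller. For fixed $M$, the number $s(r,k)$ has order $k^{r-1}$, but Mason's axioms allow linear growth.

\begin{theorem}\label{thm:linear}
Suppose $M$ is representable over a field and has $f$ flats. Then, for every $k$, $M$ has a $k$-th symmetric quasi-power with the Flat Property whose rank is at most $(f-1)k+1$.
\end{theorem}

Our last theorem answers Question~\ref{q:max}.

\begin{theorem}\label{thm:max}
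Let $t\geq 2$. For every $k\geq 2$, the direct sum of $t$ copies of $\PG(3,4)$ has at least $2^{t-1}$ maximal $k$-th symmetric powers in the weak order. There is also a $3$-connected representable matroid of rank $4t$ with this property.
\end{theorem}

\subsection{Bases and contractions}

We record two elementary lemmas. For symmetric powers, the facts that $\sym_k(B)$ is a base and that the Flat Property holds are due to Anderson~\cite{And}, and related statements under weaker hypotheses appear in~\cite{JT}. We include proofs of the versions we need.

\begin{lemma}\label{lem:span}
Suppose $N$ satisfies Weak Order Multilinearity. Let $B$ be a base of $M$, $0\leq j\leq k$ and $\alpha\in\sym_{k-j}(V)$.\\
(a) The set $\alpha\cdot\sym_j(B)$ spans $\alpha\cdot\sym_j(V)$. In particular, $\rank N\leq s(r,k)$.\\
(b) If $N$ has the SP-rank Property, then $\alpha\cdot\sym_j(B)$ is independent and $r_N(\alpha\cdot\sym_j(V))=s(r,j)$. In particular, $N$ has no loops.
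\end{lemma}
\begin{proof}
(a) Let $\beta\in\sym_j(V)$. If $\beta=\beta'\cdot v$ with $v\notin B$, then $\alpha\cdot\beta$ is spanned by $\alpha\cdot\beta'\cdot B$. The assertion follows by induction on the number of letters of $\beta$ outside $B$, counted with multiplicity.

(b) By (a), the two conclusions are equivalent for each base $B$. We use induction on the length of $\alpha$. When $\alpha$ is empty, the rank formula is the SP-rank Property. Otherwise, write $\alpha=\alpha'\cdot v$ and choose a base $B'$ of $M$ containing $v$. By induction, $\alpha'\cdot\sym_{j+1}(B')$ is independent. Hence so is its subset $\alpha\cdot\sym_j(B')$, and the rank formula follows from (a). The last assertion is the case $j=0$.
\end{proof}

For a flat $F\neq V$ of $M$, put
\[
N_F=N/(F\cdot\sym_{k-1}(V)).
\]
This is a matroid on $\sym_k(V\sm F)$. Its properties will always be taken with respect to the loopless matroid $M/F$.

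\begin{lemma}\label{lem:contract}
Let $F\neq V$ be a flat of $M$.\\
(a) If $N$ satisfies Weak Order Multilinearity, then so does $N_F$.\\
(b) If $N$ has the Flat Property, then so does $N_F$.\\
(c) If $N$ is a $k$-th symmetric power of $M$, then $N_F$ has the SP-rank Property and $F\cdot\sym_{k-1}(V)$ is a flat of $N$.
\end{lemma}
\begin{proof}
Let $B_F$ be a base of $M|_F$ and $B'$ be any base of $M/F$, so that $B=B_F\cup B'$ is a base of $M$.

(a) For $\tau\in\sym_{k-1}(V\sm F)$, the set $\tau\cdot B$ spans $\tau\cdot V$ in $N$, and $\tau\cdot B_F$ lies in the contracted set. Thus $\tau\cdot B'$ spans $\tau\cdot(V\sm F)$ in $N_F$.

(b) Each flat of $M/F$ is $F'\sm F$ for some flat $F'\supseteq F$ of $M$. The flat $F'\cdot\sym_{k-1}(V)$ of $N$ contains the contracted set, and removing that set leaves $(F'\sm F)\cdot\sym_{k-1}(V\sm F)$. The latter is therefore a flat of $N_F$.

(c) By Multilinearity, $B_F\cdot\sym_{k-1}(V)$ spans $F\cdot\sym_{k-1}(V)$. By Lemma~\ref{lem:span}(a), so does $B_F\cdot\sym_{k-1}(B)$. This set is contained in $\sym_k(B)$, which is a base of $N$ by Lemma~\ref{lem:span}. Hence its complement $\sym_k(B')$ in this base is a base of $N_F$, and $N_F$ has the SP-rank Property. Now (a) and Lemma~\ref{lem:span}(b) show that $N_F$ has no loops, so the contracted set is a flat.
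\end{proof}

\subsection{Examples}\label{subsec:examples}

Let $R$ be a polynomial ring over a field $K$, and let $p:V\to R$ be a linear representation of $M$ over $K$. Write $N(p)$ for the matroid on $\sym_k(V)$ which is represented over $K$ by
\[
v_1v_2\dots v_k\mapsto p(v_1)p(v_2)\cdots p(v_k).
\]
Multiplication by a nonzero polynomial is an injective linear map, so $N(p)$ is a $k$-th symmetric quasi-power of $M$. If every $p(v)$ is a linear form, then the images of a base of $M$ are algebraically independent, and $N(p)$ is the usual linear $k$-th symmetric power. In particular, a representable matroid has a $k$-th symmetric power for every $k$. By Lemma~\ref{lem:contract}(c), it satisfies all the existence hypotheses in Theorems~\ref{thm:3}, \ref{thm:k} and~\ref{thm:thresholds}.

\section{Counterexamples to Mason's Conjecture}\label{sec:counter}

\subsection{Counterexamples from blocking sets}

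Our first construction lowers the rank of a symmetric power by one. When $M$ is free, it gives the counterexample in \cite[Section 4.1]{JT}.

Let $N$ be a $k$-th symmetric power of $M$. Let $T$ be the set of words in $\sym_k(V)$ whose support contains a blocking set of size at most $k-1$, and suppose that $T\neq\emptyset$. Since $N$ has no loops, $r_N(T)\geq 1$. Let $N'$ be the principal truncation of $N$ at $\cl_N(T)$, obtained by adding a new element freely to this flat and then contracting it, see \cite[Chapter 7]{Oxley}. Its rank function is
\begin{equation}\label{eq:trunc}
r_{N'}(X)=
\begin{cases}
r_N(X)-1 & \text{if } T\subseteq\cl_N(X),\\
r_N(X) & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $N'|_X=N|_X$ whenever $X$ does not span $T$ in $N$.

\begin{lemma}\label{lem:trunc}
(a) $N'$ has rank $s(r,k)-1$ and has the Flat Property.\\
(b) If each point of $M$ is disjoint from some blocking set of size at most $k-1$, then $N'$ is a $k$-th symmetric quasi-power of $M$.
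\end{lemma}
\begin{proof}
(a) The rank is given by (\ref{eq:trunc}). Let $F\neq V$ be a flat of $M$, put $Y=F\cdot\sym_{k-1}(V)$, and choose a word $e\in\sym_k(V)\sm Y$. By Lemma~\ref{lem:contract}(c), $r_N(Y+e)=r_N(Y)+1$. We need the same equation in $N'$. If $T\subseteq Y$, then both ranks drop by one and we are done.

Suppose $T\not\subseteq Y$. Then some word of $T$ has no letter in $F$, so $F$ is disjoint from a blocking set $A$ with $1\leq |A|\leq k-1$. Hence $F$ is not a hyperplane, and $M/F$ has rank at least two. Choose $\tau\in\sym_{k-1}(V\sm F)$ with support $A$. The set $\tau\cdot(V\sm F)$ is contained in $T$, and its rank in $N_F$ is $\rank(M/F)$ by Lemmas~\ref{lem:contract} and~\ref{lem:span}(b). Thus $r_N(Y\cup T)\geq r_N(Y)+2$. Neither $Y$ nor $Y+e$ spans $T$, and so both ranks are unchanged.

(b) Let $v\in V$ and let $P$ be the point containing $v$. By hypothesis, some word of $T$ has no letter in $P$. This word lies outside $P\cdot\sym_{k-1}(V)$, which is a flat of $N$ containing $v\cdot\sym_{k-1}(V)$. Hence $N$ and $N'$ have the same restriction to $v\cdot\sym_{k-1}(V)$. Every set appearing in the Symmetric Q-power property is contained in a set of this form, so $N'$ inherits the property from $N$.
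\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}(c)]
Let $N$ be a $k$-th symmetric quasi-power of $M$ with the Flat Property. If $N$ does not have the SP-rank Property, then it is a counterexample. Otherwise $N$ is a symmetric power, and $N'$ is a counterexample by Lemma~\ref{lem:trunc}.
\end{proof}

\subsection{Counterexamples of small rank}

Our second construction restricts the linear forms representing $M$ to a curve which visits every stratum of their hyperplane arrangement.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
After extending the field, we may represent $M$ by linear forms $\ell_v$, $v\in V$, on $K^r$ with $K$ infinite. Let $F$ be a flat. No form $\ell_v$ with $v\notin F$ vanishes identically on the common kernel of the forms indexed by $F$. As $K$ is infinite, there is an $x_F\in K^r$ such that $\ell_v(x_F)=0$ if and only if $v\in F$. These vectors span $K^r$. Indeed, if $B$ is a base of $M$ and $H_b=\cl_M(B-b)$, then $(\ell_a(x_{H_b}))_{a,b\in B}$ is a nonsingular diagonal matrix.

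Choose distinct scalars $z_F\in K$, one for each flat. Lagrange interpolation gives a vector $\gamma\in K[z]^r$, with entries of degree at most $f-1$, such that $\gamma(z_F)=x_F$ for all $F$. Since the $x_F$ span $K^r$, the map $\ell\mapsto\ell\circ\gamma$ is injective on linear forms. Hence $p(v)=\ell_v\circ\gamma$ represents $M$ in $K[z]$, and $N(p)$ is a $k$-th symmetric quasi-power of $M$.

A word belongs to $F\cdot\sym_{k-1}(V)$ if and only if its polynomial vanishes at $z_F$. This is a linear condition, so $N(p)$ has the Flat Property. All these polynomials have degree at most $(f-1)k$, which gives the bound on the rank.
\end{proof}

\section{Counterexamples to Unique Maximality}\label{sec:max}

Let $K=\GF(4)=\{0,1,\omega,\bar\omega\}$, where the bar denotes the automorphism $\lambda\mapsto\lambda^2$, so that $\omega+\bar\omega=1$. We apply the bar to vectors coordinatewise. Let $\Pi$ denote both $\PG(3,4)$ and its ground set. For nonzero $x,y\in K^4$, let $[x,y]$ be the corresponding element of $\Pi\times\Pi$. Define matroids $\Sigma_0$ and $\Sigma_1$ on $\Pi\times\Pi$ by the representations
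\[
\Sigma_0:\ [x,y]\mapsto x\otimes y,\qquad\qquad \Sigma_1:\ [x,y]\mapsto x\otimes\bar y.
\]
Both are {\em tensor products} of $\Pi$ with itself. That is, they have rank $16$, and each row $\{p\}\times\Pi$ and each column $\Pi\times\{p\}$ is isomorphic to $\Pi$ under the natural bijection.

Twisting by a field automorphism is a familiar idea in incidence geometry. In particular, Pasini~\cite{Pas} used twisted embeddings to show that the point-hyperplane geometry of a projective space has no absolutely universal embedding when the field has a nontrivial automorphism. Claim~\ref{claim:Z} below is of the same kind as the results of Cooperstein~\cite{Coo} and Blok and Pasini~\cite{BP} on generating this geometry over a subfield. Our task is to exclude every matroid of rank $16$ with the correct rows and columns which lies above both $\Sigma_0$ and $\Sigma_1$, whether or not it is representable.

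\begin{lemma}\label{lem:tensor}
Let $G$ be a matroid on $\Pi\times\Pi$ whose rows and columns are isomorphic to $\Pi$ under the natural bijections. If $\Sigma_0\preceq_{\rm w}G$ and $\Sigma_1\preceq_{\rm w}G$, then $\rank G\leq 15$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_4$ be the standard basis of $K^4$, and let $Z$ be the closure in $G$ of the fifteen elements
\[
[e_i,e_j]\quad(i\neq j),\qquad\qquad [e_1+e_i,e_1+e_i]\quad(i=2,3,4).
\]
We will show that $Z=\Pi\times\Pi$. The hypothesis on rows and columns gives the following rule for nonzero vectors.
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{If $x$ lies in the linear span of a set $X$, then $[x,y]\in\cl_G\{[x',y]:x'\in X\}$ and $[y,x]\in\cl_G\{[y,x']:x'\in X\}$.}
\end{equation}
Put $\langle x,y\rangle=\sum_i x_iy_i$ and $x^\perp=\{y\in K^4:\langle x,y\rangle=0\}$.

\begin{claim}\label{claim:Z}
If $x,y\in K^4$ are nonzero and $\langle x,y\rangle=\langle\bar x,y\rangle=0$, then $[x,y]\in Z$.
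\end{claim}
\begin{proof}
Call a nonzero vector $u$ {\em good} if $[u,w]$ and $[w,u]$ lie in $Z$ for all nonzero $w\in u^\perp$. By (\ref{eq:rule}), it is enough to check this for $w$ in a spanning set of $u^\perp$. In particular, as the form is symmetric, $u$ is good whenever $u^\perp$ is spanned by good vectors.

Each $e_i$ is good by the definition of $Z$. For $i\neq 1$, the space $(e_1+e_i)^\perp$ is spanned by $e_1+e_i$ and the two good vectors $e_j$ with $j\notin\{1,i\}$. Since $[e_1+e_i,e_1+e_i]\in Z$, the vector $e_1+e_i$ is good. Now let $u\in\GF(2)^4$ be nonzero. If $u_1=1$, then $u^\perp$ is spanned by the good vectors $e_i+u_ie_1$, $i=2,3,4$, so $u$ is good. If $u_1=0$, then $u^\perp$ has a basis in $\GF(2)^4$ which contains $e_1$. By adding $e_1$ to the other basis vectors where necessary, we obtain a basis in which every first coordinate is $1$. Hence $u$ is good in this case too.

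Finally, write $x=u+\omega u'$ with $u,u'\in\GF(2)^4$. Then $\bar x=u+\bar\omega u'$, and the hypothesis gives $\langle u,y\rangle=\langle u',y\rangle=0$. Each of $u,u'$ is zero or good, so $[x,y]\in Z$ by (\ref{eq:rule}).
\end{proof}

Let
\[
a_1=\omega e_1+e_2,\quad a_2=\omega e_3+e_4,\quad b_1=e_1+\omega e_2,\quad b_2=e_3+\omega e_4,
\]
and consider the sets
\begin{align*}
Q_0&=\{[a_1,b_2],\ [a_2,b_1],\ [a_1+a_2,b_1+b_2],\ [\omega a_1+a_2,b_1+\bar\omega b_2]\},\\
Q_1&=\{[e_1,e_2],\ [e_2,e_1],\ [e_1+e_2,e_1+e_2],\ [a_1,b_1]\}.
\end{align*}
In the representation of $\Sigma_0$, the last two elements of $Q_0$ are congruent modulo the first two to
\[
a_1\otimes b_1+a_2\otimes b_2\quad\text{and}\quad \omega\, a_1\otimes b_1+\bar\omega\, a_2\otimes b_2.
\]
In the representation of $\Sigma_1$, the last two elements of $Q_1$ are congruent modulo the first two to
\[
e_1\otimes e_1+e_2\otimes e_2\quad\text{and}\quad \omega\, e_1\otimes e_1+\bar\omega\, e_2\otimes e_2.
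\]
Since $\omega\neq\bar\omega$, $Q_0$ is independent in $\Sigma_0$ and $Q_1$ is independent in $\Sigma_1$. Hence both are independent in $G$.

For $i,j\in\{1,2\}$ we have $\langle a_i,b_j\rangle=0$ and $\langle\bar a_i,b_j\rangle=\delta_{ij}$. It follows that each element of $Q_0$ satisfies the hypothesis of Claim~\ref{claim:Z}, so $Q_0\subseteq Z$. By (\ref{eq:rule}), $Q_0$ lies in the closure of the four elements $[a_i,b_j]$. As $Q_0$ is an independent set of size four, it spans them. Thus $[a_1,b_1]\in Z$, and so $Q_1\subseteq Z$.

In the same way, $Q_1$ lies in the closure of the four elements $[e_i,e_j]$ with $i,j\in\{1,2\}$, and therefore spans them. Thus $[e_1,e_1]\in Z$. For $i\neq 1$, rule (\ref{eq:rule}) now shows in turn that $[e_1,e_1+e_i]$, $[e_i,e_1+e_i]$ and $[e_i,e_i]$ belong to $Z$. So $Z$ contains all sixteen elements $[e_i,e_j]$, and (\ref{eq:rule}) gives $Z=\Pi\times\Pi$.
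\end{proof}

Lemma~\ref{lem:tensor} shows that $\PG(3,4)$ has no freest tensor product with itself. We now transfer this to symmetric powers.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\Pi_1,\dots,\Pi_t$ be disjoint copies of $\Pi$, and let $M$ be obtained from their direct sum by $m$ successive free extensions, where $m\in\{0,4t+2\}$. When $m=4t+2$, the new elements form a spanning restriction $U_{4t+2}^{4t}$, which is $3$-connected. Adding an element which is not a loop, a coloop or parallel to an existing element preserves $3$-connectivity, see \cite[Section 8.2]{Oxley}. Since $M$ is simple, it is $3$-connected in this case. The remainder of the proof applies to both values of $m$.

Let $L$ be an infinite field containing $K$, and take indeterminates $z_{ij}$ for $1\leq i\leq t$ and $1\leq j\leq 4$. For each $\varepsilon\in\{0,1\}^t$ with $\varepsilon_1=0$, we define a representation $p_\varepsilon$ of $M$ by linear forms over $L$. The element of $\Pi_i$ with coordinate vector $x$ is sent to $\sum_j x_jz_{ij}$ if $\varepsilon_i=0$, and to $\sum_j\bar x_jz_{ij}$ if $\varepsilon_i=1$. Each free element in turn is sent to a linear form outside all proper subspaces spanned by previously chosen forms, which is possible as $L$ is infinite. By Section~\ref{subsec:examples}, $N(p_\varepsilon)$ is a $k$-th symmetric power of $M$.

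Suppose, for a contradiction, that some $k$-th symmetric power $N$ of $M$ lies above both $N(p_\varepsilon)$ and $N(p_{\varepsilon'})$ in the weak order, where $\varepsilon\neq\varepsilon'$. We may assume that $\varepsilon_i=0$ and $\varepsilon'_i=1$ for some $i\neq 1$. Fix $\alpha\in\sym_{k-2}(V)$ and identify $X=\alpha\cdot\Pi_1\cdot\Pi_i$ with $\Pi\times\Pi$. Cancelling the polynomial of $\alpha$ shows that $N(p_\varepsilon)|_X=\Sigma_0$ and $N(p_{\varepsilon'})|_X=\Sigma_1$. By Multilinearity, $N|_X$ satisfies the hypotheses of Lemma~\ref{lem:tensor}, so $r_N(X)\leq 15$. On the other hand, let $B$ be the union of bases of $\Pi_1,\dots,\Pi_t$. Then $\alpha\cdot\sym_2(B)$ is independent in $N$ by Lemma~\ref{lem:span}(b), and it contains sixteen words of $X$. This is a contradiction.

Each of the $2^{t-1}$ matroids $N(p_\varepsilon)$ lies below some maximal $k$-th symmetric power of $M$, and we have shown that no two lie below the same one.
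\end{proof}

\section{Contracting a Point}\label{sec:lemmas}

\subsection{A rank inequality}

The next lemma lets us pass from $N_P$ back to $N$. It is a matroid version of the classical step in polynomial interpolation in which a form vanishing on a hyperplane is divided by the equation of that hyperplane.

\begin{lemma}\label{lem:step}
Suppose $r\geq 2$, $N$ satisfies Weak Order Multilinearity, and $P$ is a point of $M$ such that $N_P$ has the SP-rank Property. Let $v\in P$, $1\leq j\leq k$ and $\alpha\in\sym_{k-j}(V\sm P)$. Then
\[
r_N(\alpha\cdot\sym_j(V))-r_N(\alpha\cdot v\cdot\sym_{j-1}(V))\geq s(r-1,j).
\]
\end{lemma}
\begin{proof}
Put $X=\alpha\cdot\sym_j(V)$ and $Y=P\cdot\sym_{k-1}(V)$. Since $\alpha\cdot v\cdot\sym_{j-1}(V)\subseteq X\cap Y$, the left hand side is at least $r_N(X)-r_N(X\cap Y)$. By submodularity,
\[
r_N(X)-r_N(X\cap Y)\geq r_N(X\cup Y)-r_N(Y)=r_{N_P}(X\sm Y).
\]
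As $\alpha$ has no letter in $P$, we have $X\sm Y=\alpha\cdot\sym_j(V\sm P)$. This set has rank $s(r-1,j)$ in $N_P$, by Lemma~\ref{lem:contract}(a) and Lemma~\ref{lem:span}(b) applied to $N_P$.
\end{proof}

\subsection{Connected matroids}

Our next lemma is the dual form of a standard fact about building a connected matroid from a circuit by adding ears, which goes back to Tutte~\cite{Tut}. We give a direct proof.

\begin{lemma}\label{lem:ear}
Suppose $M$ is connected and $r\geq 2$. Then every hyperplane $H$ of $M$ contains a point $P$ such that $M/P$ is connected.
\end{lemma}
\begin{proof}
The flat $H$ is nonempty, and $M/H$ is connected because it is loopless of rank one. So we may choose a minimal nonempty flat $P\subseteq H$ such that $M/P$ is connected. We will show that $P$ has rank one.

Let $C$ be any cocircuit of $M$ which meets both $P$ and $V\sm P$. Then $P\sm C$ is a flat properly contained in $P$. The dual of $M/(P\sm C)$ is the restriction of $M^*$ to $(V\sm P)\cup C$. This is connected, since $V\sm P$ and $C$ intersect and each induces a connected restriction of $M^*$. The minimality of $P$ now gives $P\sm C=\emptyset$. Thus every cocircuit which meets both $P$ and $V\sm P$ contains $P$. Since $M$ is connected, there is at least one such cocircuit $C$.

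Suppose $P$ contains an independent pair $\{u,w\}$. Extend it to a base, and let $C'$ be the fundamental cocircuit of $u$. Then $u\in C'$ and $w\notin C'$, so the previous paragraph forces $C'\subseteq P$. But then $C'$ is a proper subset of the cocircuit $C$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:three}
If $M$ is connected, then $M$ is $3$-branching.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being part of the definition. Suppose $r\geq 2$, and form a set $A$ by choosing one element from each point $P$ for which $M/P$ is connected. By Lemma~\ref{lem:ear}, $A$ is blocking. Since $M$ is connected, every set of at most two elements lies in a cocircuit, so $|A|\geq 3$. Each of the corresponding contractions is $3$-branching by induction.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

Theorems~\ref{thm:k}(c), \ref{thm:linear} and~\ref{thm:max} were proved in Sections~\ref{sec:counter} and~\ref{sec:max}. We now prove the other statements.

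\subsection{Proof of Theorem~\ref{thm:k}(a) and (b)}

(a) Let $N$ satisfy the Flat Property and Weak Order Multilinearity. By Lemma~\ref{lem:span}(a), it suffices to show that $\rank N\geq s(r,k)$. The Flat Property for the empty flat says that $N$ has no loops. This settles the case $r=1$, and we proceed by induction on $r$.

Suppose $r\geq 2$, and let $P_1,\dots,P_k$ be distinct points such that each $M/P_i$ is $k$-branching. By Lemma~\ref{lem:contract}(a),(b) and induction, each $N_{P_i}$ has the SP-rank Property. Choose $v_i\in P_i$ and put
\[
X_i=v_1v_2\dots v_i\cdot\sym_{k-i}(V)\qquad(0\leq i\leq k).
\]
None of $v_1,\dots,v_{i-1}$ lies in $P_i$, so Lemma~\ref{lem:step} gives
\[
r_N(X_{i-1})-r_N(X_i)\geq s(r-1,k-i+1)\qquad(1\leq i\leq k).
\]
We have $X_0=\sym_k(V)$, and $r_N(X_k)=1$ since $N$ has no loops. Adding the inequalities and using (\ref{eq:pascal}), we obtain $\rank N\geq s(r,k)$.

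\smallskip
(b) Let $N$ be a $k$-th symmetric quasi-power of $M$ with the Flat Property. By Lemma~\ref{lem:contract}(a),(b) and part (a), $N_P$ has the SP-rank Property.

For $0\leq j\leq k$, the rank $\rho_j$ of $\alpha\cdot\sym_j(V)$ in $N$ is the same for all $\alpha\in\sym_{k-j}(V)$. This follows from Symmetric Q-power when $1\leq j\leq k-1$, while $\rho_k=\rank N$, and $\rho_0=1$ since $N$ has no loops. As $r\geq 2$, we can choose $\alpha$ with no letter in $P$. Lemma~\ref{lem:step} then gives $\rho_j-\rho_{j-1}\geq s(r-1,j)$ for $1\leq j\leq k$. Hence $\rank N\geq s(r,k)$ by (\ref{eq:pascal}), and equality holds by Lemma~\ref{lem:span}(a).
\qed

\subsection{Proof of Theorem~\ref{thm:3}}

(a) This follows from Lemma~\ref{lem:three} and Theorem~\ref{thm:k}(a).

\smallskip
(b) If $M$ is connected, then the conjecture holds by (a). Suppose $M=M_1\oplus M_2$, where $M_1$ has rank one and $M_2$ is nonempty and connected. The ground set $P$ of $M_1$ is a point, and $M/P=M_2$ is $3$-branching by Lemma~\ref{lem:three}. So the conjecture holds by Theorem~\ref{thm:k}(b).

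In all other cases, $M$ has at least three components, or has two components which both have rank at least two. Then, for each point $P$, we can find two elements of $V\sm P$ in different components of $M$. No cocircuit contains both, so they form a blocking set. The conjecture therefore fails by Theorem~\ref{thm:k}(c).

\smallskip
(c) Let $N$ be a third symmetric power of $M$. Write $M=M_1\oplus M_2$ with both summands nonempty, and let $B_i$ be a base of $M_i$. For $b_1\in B_1$ and $b_2\in B_2$, the pair $\{b_1,b_2\}$ is blocking, so the set $T$ of Section~\ref{sec:counter} contains $b_1b_1b_2$ and $b_1b_2b_2$. All these words belong to the base $\sym_3(B_1\cup B_2)$ of $N$. Hence
\[
r_N(T)\geq 2|B_1||B_2|\geq 2(r-1)>r.
\]
So no set $\tau\cdot V$ with $\tau\in\sym_2(V)$ spans $T$, and $N'$ satisfies Multilinearity by (\ref{eq:trunc}). By Lemma~\ref{lem:trunc}(a), it has the Flat Property but not the SP-rank Property.
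\qed

\subsection{Proof of Theorem~\ref{thm:thresholds}}

(a) A matroid of rank one is $k$-branching for all $k$. Apply Theorem~\ref{thm:k}(a) when $r=1$, and Theorem~\ref{thm:k}(b) when $r=2$.

\smallskip
(b) Each hyperplane of $M$ contains at least $r-1$ points. Hence we obtain a blocking set by choosing one element from each of any $n-r+2$ points. Since $n-r+2\leq n-1$, we can do this while avoiding any given point. Theorem~\ref{thm:k}(c) now gives the failure for $k\geq n-r+3$. It applies to $U_n^r$, since uniform matroids are representable.

For the converse, fix $c\geq 0$. When $j\geq 2$, the matroid $U_{j+c}^j$ has at least $c+2$ points, and contracting any of them gives $U_{j-1+c}^{j-1}$. By induction on $j$, $U_{j+c}^j$ is $(c+2)$-branching for all $j\geq 1$. Thus $U_n^r$ is $k$-branching when $k\leq n-r+2$, and Theorem~\ref{thm:k}(a) applies.

\smallskip
(c) Suppose $k\geq q+2$. Represent $M$ in $\GF(q)^r$, and extend it to a matroid $M^+$ on $V^+\supseteq V$ by adding one new nonzero vector from each one-dimensional subspace. The $q+1$ new vectors in any two-dimensional subspace form a blocking set of $M^+$. Since $r\geq 3$, each point of $M^+$ is disjoint from one of these sets. By Lemma~\ref{lem:trunc}, $M^+$ has a $k$-th symmetric quasi-power $N^+$ with the Flat Property and rank $s(r,k)-1$.

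The restriction $N$ of $N^+$ to $\sym_k(V)$ is a $k$-th symmetric quasi-power of $M$ of rank less than $s(r,k)$. For each flat $F$ of $M$, we have
\[
F\cdot\sym_{k-1}(V)=\big(\cl_{M^+}(F)\cdot\sym_{k-1}(V^+)\big)\cap\sym_k(V).
\]
So $N$ has the Flat Property, and the conjecture fails for $(M,k)$.

Finally, when $j\geq 2$, $\PG(j-1,q)$ has at least $q+1$ points, and the contraction of any point has simplification $\PG(j-2,q)$. By induction, $\PG(r-1,q)$ is $(q+1)$-branching. The conjecture therefore holds for $(\PG(r-1,q),k)$ when $k\leq q+1$, by Theorem~\ref{thm:k}(a).
\qed

\section{Concluding Remarks}

\subsection{Higher symmetric powers}

The proof of Theorem~\ref{thm:thresholds}(b) shows that $U_n^r$ is $4$-branching when $n\geq r+2$. So the negative result for $k=4$ in \cite[Theorem 2.5(b)]{JT}, which is proved there using $U_n^{n-1}$, does not extend to uniform matroids of larger corank, even if only Multilinearity is required.

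We have not characterised the pairs $(M,k)$ for which Mason's Rank Conjecture holds when $k\geq 4$ and $M$ is arbitrary. Blocking sets of $M$ do not account for all the failures. For example, every blocking set of the ternary affine plane has at least five elements~\cite{BS,Jam}, so Theorem~\ref{thm:k}(c) does not apply to it when $k=5$. The conjecture nevertheless fails in this case by Theorem~\ref{thm:thresholds}(c), whose proof uses blocking sets in an extension of $M$.

\subsection{Unique maximality for uniform matroids}

The proof of Theorem~\ref{thm:max} relies on a matroid having inequivalent representations which differ by a field automorphism. It gives no information about uniform or binary matroids, and we leave Question~\ref{q:max} open for these classes. The case of second powers of uniform matroids is of particular interest because of its connection to abstract rigidity, see \cite[Sections 3 and 7.2]{JT}.

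\end{document}
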